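# Holographic fermions in the dyonic Gubser-Rocha black hole: mass dependence, Landau levels and the absence of an insulating state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how a magnetic field $B$ acts on probe fermions in the dyonic Gubser-Rocha model with momentum relaxation. Numerical work has suggested a sequence from a Fermi liquid to a non-Fermi liquid to an insulator, with a scattering rate that rises to a plateau. With momentum treated as continuous, we prove that the scaling exponent falls monotonically to zero for every bulk mass $-1/2<m\le0$, and we bound the critical field sharply. Sufficiently heavy fermions instead lose their Fermi surface at finite momentum, while still a Fermi liquid. Landau quantization then changes the picture. Without momentum relaxation, the field-driven transition of light fermions to a non-Fermi liquid survives only in a window of squared charge of width exactly $3/1024$. For $|m|<1/2$ there is no insulating gap at any field, and the low-temperature scattering rate of each nonzero Landau level decreases with $B$.

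## 1 Introduction

Fermi liquid theory describes a metal through long-lived quasiparticles at a Fermi surface. Strange metals keep the Fermi surface but lose the quasiparticles. Gauge/gravity duality realizes both situations through a Dirac field outside a charged black hole [1–3]. A near-horizon exponent $\nu_F$, evaluated at the Fermi momentum, distinguishes a Fermi liquid ($\nu_F>1/2$) from a non-Fermi liquid ($\nu_F<1/2$).

Magnetic fields were first studied in the Reissner-Nordström background [4–7], where their effect on the geometry can be absorbed into the fermion charge [4]. Gubankova et al. [7] found a transition to a non-Fermi liquid with momentum treated as continuous. They left open whether such a transition can occur for Landau-quantized momenta. For massive bulk fermions, Rashba-like bands were found numerically and by WKB methods [8], and were related to plasmino modes [9].

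The Gubser-Rocha black hole [10] has vanishing entropy at zero temperature. In five dimensions its static massless Dirac equation is exactly solvable [11, 12]. In four dimensions the Fermi momenta have been studied numerically [13–15].

Lu, Ge and Sin [16] recently considered the dyonic solution of Ge and Xu [17]. They derived the infrared exponent and solved the Dirac equation numerically at charge $q=1$. They computed spectra for $m=0,-0.25,-0.49$, and Fermi momenta for $m=0$ with continuous momentum. They concluded that the field drives a Fermi liquid through a non-Fermi liquid into an insulator, where the scattering rate is maximal.

We treat this problem analytically for arbitrary charge and obtain four results.

1. For $|m|<1/2$ the density of states at the Fermi level is positive at every field. It grows at least as $B^{1+m}$.
2. For continuous momentum, the outer Fermi surface shrinks to a point for all $-1/2<m\le0$. For large $m$ it ends at finite momentum with $\nu_F>1/2$.
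3. For light fermions without momentum relaxation, we find exactly when a Landau level crossing realizes the transition to a non-Fermi liquid. This answers the question of [7] for the present model. The transition does not occur at the charge used in [16].
4. The scattering rate of level $l\geq1$ scales as $T^{2\nu_l}$, and $\nu_l$ increases strictly with $B$.

Section 2 introduces the model and derives the low-energy Green's function. Section 3 obtains the first three results and Section 4 the last. Section 5 concludes.

## 2 Holographic Fermions

### 2.1 Set up

We set the AdS radius and the chemical potential to one, and take $q>0$ and $B\ge0$. The background is [16, 17]

$$
d\ell^2=-hU\,dt^2+\frac{dr^2}{hU}+h\,(dx^2+dy^2),\qquad A=\frac{r-r_0}{r+\rho}\,dt-By\,dx,
$$

$$
h=\sqrt{r(r+\rho)^3},\qquad U=1-\frac{n^2+B^2}{3\rho(r+\rho)^3}-\frac{\beta^2}{2(r+\rho)^2}. \tag{1}
$$

Here $\beta$ is the momentum relaxation parameter, $n=r_0+\rho$, $U(r_0)=0$ and $4\pi T=h\,\partial_rU|_{r_0}$. We use the coordinates

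$$
w=\sqrt{\frac r{r+\rho}},\qquad z=1-w^2 .
$$

At zero temperature $r_0=0$, and

$$
B^2=3\rho^4-\Big(1+\tfrac32\beta^2\Big)\rho^2,\qquad U=w^2p,\qquad p=1+z+(1-\alpha)z^2, \tag{2}
$$

with $\alpha=\beta^2/2\rho^2\in[0,1)$. We write $p_0=3-\alpha$ for the horizon value of $p$. At fixed $\beta$, raising $B$ raises $\rho$ without bound and does not raise $\alpha$.

Consider a minimally coupled fermion of mass $m>-1/2$. Define $s$ by $ds=2\,dw/\sqrt U$, with the boundary at $s=0$, and let a prime denote $d/ds$. The radial Dirac equation [3, 16] becomes

$$
\psi'=\begin{pmatrix}M&\kappa-E\\ \kappa+E&-M\end{pmatrix}\psi,\qquad M=\frac{m\sqrt w}{z},\quad \kappa=\frac k\rho,\quad E=\frac{\omega+qA_t}{\rho\sqrt U}. \tag{3}
$$

At $\omega=T=0$ the function $E$ reduces to

$$
V=\frac{Qw}{\sqrt p},\qquad Q=\frac q\rho ,
$$

which increases strictly from $0$ to $Q$.

The mass term can be removed at $T=0$. Define

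$$
\phi(w)=\int_0^w\frac{2\,dw}{\sqrt w\,z\sqrt p},\qquad L(\alpha)=\lim_{w\to1}z\,e^{\phi}\in(0,\infty).
$$

Then $\tilde\psi=(e^{-m\phi}\psi_1,e^{m\phi}\psi_2)$ obeys

$$
\tilde\psi_1'=(\kappa-E)e^{-2m\phi}\tilde\psi_2,\qquad \tilde\psi_2'=(\kappa+E)e^{2m\phi}\tilde\psi_1 . \tag{4}
$$

For $|m|<1/2$ these coefficients are integrable at the boundary, so $a=\lim r^{-m}\psi_1$ and $b=\lim r^m\psi_2$ exist. The retarded Green's function is $G=b/a$, evaluated on the infalling solution, for which $\psi_2/\psi_1\to i$ at the horizon. The flux $\mathrm{Im}(\bar\psi_1\psi_2)$ is conserved. Normalizing it to one gives

$$
\mathrm{Im}\,G=|a|^{-2},\qquad -\mathrm{Im}\,G^{-1}=|b|^{-2}. \tag{5}
$$

In a magnetic field the planar Dirac operator has eigenvalues $\pm k_l$, with $k_l=\sqrt{2qBl}$, and one zero mode per flux quantum [5–7]. Each level $l\ge1$ therefore gives two copies of (3), with $k=\pm k_l$. The level $l=0$ gives one copy, with $k=0$. The density of states is

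$$
N(\omega)=\frac{qB}{2\pi^2}\Big[\mathrm{Im}\,G(\omega,0)+\sum_{l\ge1}\sum_\pm\mathrm{Im}\,G(\omega,\pm k_l)\Big], \tag{6}
$$

and every term is positive.

### 2.2 Dirac equation and infrared analysis

In this subsection $|m|<1/2$. The ratio $\xi=\psi_2/\psi_1$ satisfies

$$
\xi'=E+\kappa-2M\xi+(E-\kappa)\xi^2. \tag{7}
$$

This flow consists of real Möbius maps, so it preserves the hyperbolic distance $d$ on the upper half plane. Two estimates follow.

- **(a)** The distance $d(\xi,i)$ changes at a rate at most $2\sqrt{M^2+\kappa^2}$, which is the speed of the flow at $i$.
- **(b)** Where $E^2>M^2+\kappa^2$, the right side of (7) has a zero $\xi_*$ in the upper half plane. It depends smoothly on $(M/E,\kappa/E)$ and equals $i$ when both ratios vanish. The distance $d(\xi,\xi_*)$ changes no faster than $\xi_*$ moves.

For $k\neq0$ and $\omega=T=0$, let $\eta$ be the solution with $\eta\simeq w^\nu(1,\operatorname{sgn}k)$ at the horizon. Its exponent is that of [16]:

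$$
\nu=\frac{2|\kappa|}{\sqrt{p_0}}=\frac{2|k|}{\sqrt{3\rho^2-\beta^2/2}}. \tag{8}
$$

We denote the real boundary coefficients of $\eta$ by $(a_+,b_+)$. We now match $\eta$ to the infalling solution, following the scheme of [3] and controlling the errors. The map $(\psi_1,\psi_2)\to(\psi_2,-\psi_1)$ sends $(k,m)$ to $(-k,-m)$, so it is enough to take $k>0$.

At low temperature the horizon lies at a small $w_0$, and

$$
U=(w^2-w_0^2)\big(p+O(w_0^2)\big),\qquad T=\frac{\Lambda w_0}{2\pi}\big(1+O(w_0^2)\big),\qquad \Lambda=\frac{\rho p_0}2 .
$$

At fixed $B$ and $\beta$, the parameter $\rho$ shifts only by $O(w_0^2)$. Put

$$
\lambda=w_0+|\omega|/\Lambda,\qquad w=\lambda x,\qquad x_0=w_0/\lambda,\qquad \varpi=\omega/(\Lambda\lambda),
$$

so that $x_0+|\varpi|=1$. As $\lambda\to0$, Eq. (3) tends to

$$
\frac{d\psi}{dx}=\Big[\frac{\nu\,\sigma_1}{\sqrt{x^2-x_0^2}}-\frac{\varpi\,i\sigma_2}{x^2-x_0^2}\Big]\psi . \tag{9}
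$$

With $x=x_0\cosh\tau$ and $\Omega=\varpi/x_0$, its unit-flux infalling solution $\psi_{\rm IR}$ has

$$
\psi_1+\psi_2=\sqrt2\,e^{\nu\tau}(1-e^{-2\tau})^{-i\Omega}\,{}_2F_1\big(-i\Omega,\tfrac12-\nu-i\Omega;1-2i\Omega;1-e^{-2\tau}\big).
$$

For $x_0=0$ and $\varpi=1$ this is replaced by $\sqrt{\pi/x}\,H^{(1)}_{\nu+1/2}(1/x)$, and for $\varpi=-1$ by its complex conjugate.

At large $x$ we have $\psi_{\rm IR}\simeq c\,x^\nu(1,1)$. Gauss's summation formula gives $|c|^{-2}=\lim\lambda^{-2\nu}\mathcal S_\nu$, where

$$
\mathcal S_\nu(\omega,T)=2\Big(\frac{\pi T}{\Lambda}\Big)^{2\nu}\cosh\frac{\omega}{2T}\,\frac{\big|\Gamma(\frac12+\nu+\frac{i\omega}{2\pi T})\big|^2}{\Gamma(\frac12+\nu)^2}\ \xrightarrow{\,T\to0\,}\ \frac{2\pi}{\Gamma(\frac12+\nu)^2}\Big(\frac{|\omega|}{2\Lambda}\Big)^{2\nu}. \tag{10}
$$

Up to normalization this is the infrared spectral function of [11]. To carry it to the boundary, take any sequence $\lambda\to0$ along which $(x_0,\varpi)$ converges.

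*Inner region.* Consider the interval $x_0<x\le x_0+\epsilon$. If $x_0$ has a positive limit, (a) gives $d(\xi,i)=O(\sqrt\epsilon)$ there. If $x_0\to0$, then $M/E$ and $\kappa/E$ have total variation $O(\epsilon)$ in the limit, and (b) gives $d(\xi,i)=O(\epsilon)$. The same bounds hold for $\psi_{\rm IR}$.

On compact intervals beyond $x_0+\epsilon$, the transfer matrix of (3) converges to that of (9). The flow preserves $d$ and $\epsilon$ is arbitrary. Hence $\psi(\lambda x)\to\psi_{\rm IR}(x)$ for every $x>x_0$, after a choice of overall phase.

*Outer region.* Fix $x\ge2$. For $\lambda x\le w\le\frac12$, the vector $Z=w^{-\nu}\psi$ obeys

$$
\frac{dZ}{dw}=\Big[\frac{\nu(\sigma_1-1)}{w}+P_0(w)+O\Big(\frac{\lambda}{w^2}\Big)\Big]Z,
$$

where $P_0=O(w^{-1/2})$ is the static remainder. The first term generates a contraction, and $P_0$ is integrable. Apply Gronwall's inequality to $D=\lambda^\nu Z-c\,w^{-\nu}\eta$:

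$$
\|D(\tfrac12)\|\le C\big(\|D(\lambda x)\|+1/x\big),
$$

with $C$ independent of $\lambda$ and $x$. The right side vanishes when we send first $\lambda\to0$ and then $x\to\infty$. On $[\frac12,1)$, once the powers $r^{\pm m}$ are removed, the coefficients of (3) converge in $L^1$.

Thus $\lambda^\nu(a,b)\to c\,(a_+,b_+)$. Together with (5) this gives

$$
\mathrm{Im}\,G=\frac{\mathcal S_\nu(\omega,T)}{a_+^2+o(1)},\qquad -\mathrm{Im}\,G^{-1}=\frac{\mathcal S_\nu(\omega,T)}{b_+^2+o(1)} \tag{11}
$$

as $\omega,T\to0$, uniformly in the ratio $\omega/T$.

## 3 Analytical Results

### 3.1 Spectral functions and the zeroth Landau level

We keep $|m|<1/2$. By (11), each level $l\ge1$ has a power-law pseudogap unless $a_+=0$. These are the levels plotted in [16]. The level $l=0$ behaves differently.

For $k=0$, estimate (a) gives $d(\xi(w),i)=O(\sqrt w)$, uniformly for small $\omega$ and $T$. On any interval $[w,1)$ the equation converges to the static one. Hence $G(\omega,0)$ tends to a limit $G_0$, obtained from the static equation with $\xi=i$ at the horizon.

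By (4), the ratio $\tilde\xi=\tilde\psi_2/\tilde\psi_1$ obeys

$$
\tilde\xi'=V\big(e^{2m\phi}+e^{-2m\phi}\tilde\xi^2\big).
$$

The speed of this flow at $i$ is $2V|\sinh2m\phi|$, and $V\,ds=2Q\,dw/p$. At the boundary, therefore,

$$
d(\tilde\xi,i)\le QK,\qquad K=4\int_0^1|\sinh 2m\phi|\,\frac{dw}p<\infty .
$$

Now $G_0=(\rho/L)^{2m}\tilde\xi|_{w=1}$ and $|\ln\mathrm{Im}\,\tilde\xi|\le d(\tilde\xi,i)$. It follows that

$$
e^{-QK}\le (L/\rho)^{2m}\,\mathrm{Im}\,G_0\le e^{QK}. \tag{12}
$$

For $m=0$ this reproduces the known value $G(\omega,0)=i$ [3]. At large field, $\rho^2=B/\sqrt3+O(1)$ and $Q=O(B^{-1/2})$. Inserting (12) into (6) gives our first result.

**Result 1.** *For $|m|<1/2$, every $q,B>0$ and every $\beta$,*

$$
\liminf_{\omega,T\to0}N(\omega)\ \ge\ \frac{qB}{2\pi^2}\Big(\frac\rho L\Big)^{2m}e^{-qK/\rho}>0 .
$$

*At large field the zeroth level contributes*

$$
\frac{qB}{2\pi^2}\Big(\frac{B}{\sqrt3\,L(0)^2}\Big)^{m}\big[1+O(B^{-1/2})\big].
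$$

The fermion spectrum thus has neither a gap nor a pseudogap at any field.

### 3.2 Fermi momentum and scaling exponents

We now set $\omega=T=0$ and allow any $m>-1/2$. As in [16], we first treat $k$ as continuous. A Fermi momentum is a $k\ne0$ at which $\eta$ is normalizable at the boundary. By (4), a normalizable solution has $\psi_2\sim|s|^m$ and $\psi_1=O(|s|^{1+m})$.

Equation (3) implies

$$
(\psi_1\psi_2)'=(\kappa+V)\psi_1^2+(\kappa-V)\psi_2^2 .
$$

For $|\kappa|\ge Q$ the right side has a fixed sign, so $\psi_1\psi_2$ cannot vanish at both ends. Therefore

$$
|k_F|<q, \tag{13}
$$

and for $|m|<1/2$ we have $a_+b_+\neq0$ whenever $|k|\ge q$.

We use the classical Prüfer variables $\psi=R(\cos\theta,\sin\theta)$, in which

$$
\theta'=V+\kappa\cos2\theta-M\sin2\theta . \tag{14}
$$

Let $\theta_H$ be the angle of $\eta$, starting at $\frac\pi4\operatorname{sgn}\kappa$. Let $\theta_\partial$ be the angle of the normalizable solution, ending at $\frac\pi2$. Their difference $\Delta=\theta_H-\theta_\partial$ at a fixed interior $w$ is a multiple of $\pi$ exactly at a Fermi momentum.

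Under a change of parameters, $(R^2\delta\theta)'$ equals $R^2$ times the explicit variation of the right side of (14). The quantity $R^2\delta\theta$ vanishes at both ends. Normalizing both solutions to $R=1$ at the matching point, we obtain

$$
\begin{aligned}
\partial_Q\Delta&=\int R^2\frac{w}{\sqrt p}\,ds, &\partial_\kappa\Delta&=\int R^2\cos2\theta\,ds,\\
\partial_m\Delta&=-\int R^2\frac{\sqrt w}{z}\sin2\theta\,ds,\quad &\partial_\alpha\Delta&=\int R^2\frac{z^2}{2p}(\theta'+V)\,ds .
\end{aligned} \tag{15}
$$

For the last formula, write (14) in the variable $w$ and use $\partial_\alpha p=-z^2$.

At $Q=0$, the signs of $\theta'$ at multiples of $\pi/2$ confine $\Delta$ to $(-\pi,0)$. As $Q$ grows, $\Delta$ increases strictly and without bound. For each $\kappa\ne0$ there are therefore unique thresholds $Q_0(\kappa)<Q_1(\kappa)<\cdots$, defined by $\Delta=j\pi$. The Fermi momenta are the solutions of $Q_j(\kappa)=Q$.

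Both $M$ and $V$ are integrable at the horizon, so $\Delta$ and the thresholds extend continuously to $\kappa=0^\pm$. The two starting angles give $0<Q_0(0^+)<Q_0(0^-)$.

On the lowest solution, with $\kappa\ge0^+$ and $Q=Q_0(\kappa)$, we have

$$
0<\theta<\pi/2\qquad(s<0). \tag{16}
$$

The lower bound holds because $\theta'>0$ at $\theta=0$. For the upper bound, note that $\theta'=V-\kappa$ at $\theta=\pi/2$, and that $V$ increases. Once $\theta$ reaches $\pi/2$ it therefore stays above this value. But $\tilde\psi_1=\int_s^0(V-\kappa)e^{-2m\phi}\tilde\psi_2\,ds$ shows that $\theta<\pi/2$ near the boundary.

Finally, put $X=\psi_1+\psi_2$ and $Y=\psi_2-\psi_1$. Then

$$
X'=\kappa X-(V+M)Y,\qquad Y'=-\kappa Y+(V-M)X,\qquad \partial_\kappa\Delta=-\int XY\,ds. \tag{17}
$$

On the lowest solution we may take $X>0$, and

$$
Y(s)=\int_{-\infty}^se^{-\kappa(s-s')}(V-M)X\,ds'. \tag{18}
$$

#### Light fermions

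Let $-1/2<m\le0$ and $\kappa>0$. Equation (18) gives $Y>0$, so $\pi/4<\theta<\pi/2$.

We also have $\theta'>0$. At any zero of $\theta'$, Eq. (14) gives $\theta''=V'-M'\sin2\theta>0$. A point with $\theta'\le0$ would thus force $\theta'<0$ at all earlier $s$, which contradicts $\theta>\pi/4$.

All signs in (15) are now fixed:

$$
\partial_\kappa Q_0>0,\qquad \partial_mQ_0>0,\qquad \partial_\alpha Q_0<0. \tag{19}
$$

This branch is the outermost Fermi surface. To see this, suppose that $-\kappa<0$ is a Fermi momentum at $Q$, with angle $\theta_-$. Then $\vartheta=\theta_-+\pi/2$ starts at $\pi/4$, reaches $\pi/2$ at an interior point, and obeys (14) with $M$ replaced by $-M$. Since $M\le0$, comparison shows that $\theta_H$ at $+\kappa$ reaches $\pi/2$ no later than $\vartheta$ does. Hence $\Delta(Q,\kappa)>0$, which means $Q>Q_0(\kappa)$.

A Fermi surface therefore exists exactly when $Q>Q_c\equiv Q_0(0^+)$, and the outer one solves $Q_0(\kappa_F)=Q$. Raising $B$ lowers $Q$ and does not raise $\alpha$. By (8) and (19), both $\kappa_F$ and $\nu_F$ decrease strictly.

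To locate $Q_c$, set $\kappa=0$ and $\chi=\tilde\psi_1/\tilde\psi_2$. This ratio falls from $1$ to $0$ according to

$$
-\chi'=V\big(e^{2|m|\phi}+e^{-2|m|\phi}\chi^2\big).
$$

The right side lies between $Ve^{2|m|\phi}$ and $Ve^{2|m|\phi}(1+\chi^2)$. Integration gives

$$
\frac\pi4\le Q_cJ\le1,\qquad J=2\int_0^1e^{2|m|\phi}\,\frac{dw}p . \tag{20}
$$

Both constants are sharp. At $m=0$ the lower bound is an equality. In that case (17), reflected about the boundary, is a Zakharov-Shabat system, and the equality is the Klaus-Shaw threshold [18].

The same integration also gives $1-Q_cJ\le2Q_c$. As $m\to-1/2$ we have $(1+2m)J\to L(\alpha)$ uniformly in $\alpha$, so $Q_c\to0$ and $Q_cJ\to1$. Using (2) to convert $\rho=q/Q_c$ into a field, we arrive at the following statement.

**Result 2a.** *Let $-1/2<m\le0$, and suppose there is a Fermi surface at $B=0$. Then $\nu_F$ decreases strictly with $B$. Both $\nu_F$ and $k_F$ vanish continuously at a unique finite field $B_c$, above which there is no Fermi surface. The value $\rho_c=\rho(B_c)$ obeys $qJ\le\rho_c\le4qJ/\pi$, with $J$ evaluated at $\alpha=\beta^2/2\rho_c^2$. Moreover,*

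$$
B_c\simeq\frac{\sqrt3\,q^2L(0)^2}{(1+2m)^2}\qquad(m\to-\tfrac12).
$$

#### Heavy fermions

For $m>0$ define $S=M+V$, $g=S'/S$ and $u=X/\sqrt S$. The first equation in (17) gives $XY=(\kappa-g/2)u^2-uu'$. On a normalizable solution $u$ vanishes at the boundary, so

$$
\int_{s_0}^0XY\,ds=\frac12u(s_0)^2-\int_{s_0}^0\Big(\frac g2-\kappa\Big)u^2\,ds . \tag{21}
$$

This adapts the integration by parts of [18] to a massive fermion.

For $\kappa<0$ we have $X=O(SY)$ at the horizon, so $u\to0$ there. Since $g>0$, Eq. (21) gives $\partial_\kappa\Delta>0$. Thus $Q_0(\kappa)>Q_0(0^-)>Q_0(0^+)$ for all $\kappa<0$.

We next show that $\partial_\kappa Q_0<0$ for $0<\kappa\le\sqrt{p_0}/4$, that is for $0<\nu\le1/2$, once $m$ is large. The function $g$ is a convex combination of

$$
g_M=\frac{M'}M=\frac{\sqrt p\,(1+3w^2)}{4z},\qquad g_V=\frac{V'}V=\frac{p_0-(1-\alpha)w^4}{2\sqrt p}.
$$

The first increases from $\sqrt{p_0}/4$ to infinity. The second exceeds $\sqrt{p_0}/2$ on $(0,1]$, because

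$$
p\,(4g_V^2-p_0)=p_0w^2\big[\alpha+3(1-\alpha)z\big]+(1-\alpha)^2w^8>0 .
$$

Define $w_1$ by $g_M(w_1)=\sqrt{p_0}/2$. Then $g_V>g_M$ on $(0,w_5]$ for some $w_5>w_1$, so $V/M$ increases strictly on that interval. Fix $w_1<w_2<w_3<w_4<w_5$, independently of $m$. There is a $\delta>0$, also independent of $m$, such that

$$
g/2-\kappa\ge\delta\qquad\text{for } w\ge w_2 .
$$

By (16), $\theta$ gains less than $\pi/2$ across $[w_4,w_5]$. Since $\theta'\ge V-M-\kappa$, this forces $V/M\le1+O(1/m)$ at $w_4$. For large $m$ it follows that $V\le(1-\epsilon)M$ on $(0,w_3]$, with a fixed $\epsilon>0$. By (18), $Y<0$ on this interval.

The positive ratio $\zeta=-Y/X$ obeys

$$
\zeta'=M-V-2\kappa\zeta-S\zeta^2 .
$$

As long as $\zeta\le\sqrt\epsilon/2$, we have $\zeta'\ge\epsilon M/2-O(1)$, which is of order $m$ on $[w_1,w_3]$. Hence $\zeta\ge\sqrt\epsilon/2$ throughout $[w_2,w_3]$ for large $m$. On that interval $u'/u=\kappa-g/2+S\zeta$ is then positive and of order $m$.

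Now place $s_0$ at $w_2$ in (21), and use $XY<0$ below $w_2$:

$$
\int_{-\infty}^0XY\,ds\le\frac12u(w_2)^2-\delta\int_{w_2\le w\le w_3}u^2\,ds<0
$$

for large $m$. Therefore $\partial_\kappa\Delta>0$ and $\partial_\kappa Q_0<0$, as claimed. All constants can be chosen locally uniformly in $\alpha\in[0,1]$, so one lower bound on $m$ serves for every $\alpha$.

By (13), $Q_0(\kappa)>|\kappa|$. The function $Q_0$ thus attains its global minimum $Q_*$, and it does so only at momenta with $\nu>1/2$.

**Result 2b.** *There is an $m_0$ such that, for all $m\ge m_0$, $q$, $B$ and $\beta$, the outer Fermi surface has $\nu_F>1/2$ whenever it exists. It exists exactly for $Q\ge Q_*$. As $Q$ decreases to $Q_*$, it merges with an inner Fermi surface at nonzero momentum.*

The Rashba-like bands of [8, 9] thus change the nature of the transition. The outer Fermi surface of a heavy fermion never passes through a non-Fermi liquid regime.

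### 3.3 Landau level crossings

For $B>0$ only the momenta $\pm k_l$ occur. Their exponents are

$$
\nu_l(B)=\Big(\frac{8qBl}{3\rho^2-\beta^2/2}\Big)^{1/2}. \tag{22}
$$

By (2), the derivative of $B^2/(3\rho^2-\beta^2/2)^2$ with respect to $\rho^2$ has the sign of

$$
3\rho^2\big(1+\tfrac12\beta^2\big)+\tfrac12\beta^2\big(1+\tfrac32\beta^2\big)>0 .
$$

Hence $\nu_l$ increases strictly with $B$, from $0$ to $(8ql/\sqrt3)^{1/2}$.

A level has a pole at $\omega=0$ only when it crosses a Fermi surface. By (13), this requires $B<q/2l$, for every mass and every $\beta$.

Now take $-1/2<m\le0$, with a Fermi surface at $B=0$. Since $\nu_l$ rises while $\nu_F$ falls to zero, each level crosses the outer Fermi surface exactly once. The crossing fields obey $B_c>B_1>B_2>\cdots$. The smallest exponent ever realized at such a crossing is therefore $\nu_F(B_1)$.

For $\beta=0$ the crossing condition simplifies. Equation (2) gives, for $\kappa_l=k_l/\rho$,

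$$
\kappa_l^4=4l^2(3q^2-Q^2).
$$

Let $q(\nu)=Q_0(\sqrt3\,\nu/2)/\sqrt3$ be the charge at which the zero-field exponent equals $\nu$. By (19) this function is strictly increasing. The exponent $\nu$ at the $l$-th crossing then solves

$$
q^2=q(\nu)^2+\frac{3\nu^4}{64\,l^2}. \tag{23}
$$

The right side increases with $\nu$, so we can read off when $\nu<1/2$.

**Result 3a.** *Let $\beta=0$, $-1/2<m\le0$ and $q_M=q(\frac12)$. The outer Fermi surface is a Fermi liquid at zero field and a non-Fermi liquid at some Landau level crossing if and only if*

$$
q_M^2<q^2<q_M^2+\frac3{1024}. \tag{24}
$$

The width of this window does not depend on the mass.

We finally examine the charge $q=1$ used in [16]. First take $m=\alpha=0$ and $\kappa=\sqrt3/4$. By (17), the ratio $t=Y/X$ obeys

$$
\frac{dt}{dw}=\frac{2Q(1+t^2)}p-\sqrt{\frac3p}\,\frac tw,\qquad t(0)=0 .
$$

Set $Q=1.45$ and try $t_0=w/(1+1.2z)$. Use $\sqrt{3p}\le(3+p)/2$. The right side minus the left side, multiplied by $p\,(1+1.2z)^2$, is then at least

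$$
0.4-1.04z+0.876z^2+0.6z^3 .
$$

This is positive for $z\ge0$, since the quadratic part has negative discriminant. So $t_0$ is a strict subsolution with $t_0(1)=1$, and $\theta_H$ passes $\pi/2$ before the boundary. Hence $Q_0<1.45$ at these parameters.

By (19), the bound $Q_0<1.45$ extends to all $-1/2<m\le0$, all $\alpha$ and all $\kappa>0$ with $\nu\le1/2$.

Suppose now that $q=1$, $\beta\le1/2$, and that a crossing has $\nu_l\le1/2$. Equation (22) gives $B\le3\rho^2/32$. Equation (2) then gives $(3-\frac9{1024})\rho^2\le\frac{11}8$, so $Q>1.47$. This contradicts $Q=Q_0<1.45$.

**Result 3b.** *For $q=1$, $0\le\beta\le1/2$ and $-1/2<m\le0$, every Landau level crosses the outer Fermi surface with $\nu_F>1/2$.*

The field-driven transitions of [16], at $\beta=0$ and $\beta=0.5$, therefore lie beyond the last crossing. No Landau level sits on the Fermi surface at those fields.

## 4 Magneto-Scattering Rate

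Following [16], we measure the scattering rate by $\gamma=-\mathrm{Im}\,G^{-1}$, and we take $|m|<1/2$. We evaluate it at the allowed momenta $k=\pm k_l$.

The second formula in (11) applies whenever $b_+\ne0$. This includes every crossing, because $a_+$ and $b_+$ cannot vanish together. By the remark after (13), it also includes all fields $B\ge q/2l$.

**Result 4.** *For $l\ge1$ and $b_+\ne0$, as $\omega,T\to0$,*

$$
\gamma_l(\omega,T)=\frac{\mathcal S_{\nu_l}(\omega,T)}{b_+^2}\,[1+o(1)],\qquad \gamma_l(0,T)\simeq\frac2{b_+^2}\Big(\frac{\pi T}\Lambda\Big)^{2\nu_l}. \tag{25}
$$

*For any two such fields $B<B'$,*

$$
\frac{\gamma_l(0,T;B')}{\gamma_l(0,T;B)}\ \propto\ T^{\,2\nu_l(B')-2\nu_l(B)}\ \longrightarrow\ 0\qquad(T\to0).
$$

At low temperature a stronger field thus suppresses scattering in every nonzero level. The exponent saturates at $2\nu_l=2(8ql/\sqrt3)^{1/2}$, and the rate itself still vanishes as $T\to0$.

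The zeroth level is the exception. The map $\tilde\xi\to-1/\tilde\xi$ is an isometry that fixes $i$, so the argument leading to (12) also gives

$$
e^{-QK}\le(\rho/L)^{2m}\gamma_0\le e^{QK}
$$

at $\omega,T\to0$. For $m=0$ this says $\gamma_0=1$ at every field.

This explains the infrared plateau of [16], which is obtained by setting $\nu_F=0$ after the Fermi surface has disappeared. That choice means $k=0$. The plateau value is the rate of the zeroth Landau level, which is present at all fields and signals a finite density of states.

## 5 Discussion and Conclusion

We have replaced the numerical phase diagram of holographic fermions in the dyonic Gubser-Rocha black hole by analytic statements.

For continuous momentum, the decrease of $\nu_F$ with the field, observed in [16] at $m=0$, holds for all $-1/2<m\le0$. The critical field is bounded by (20) and diverges as $(1+2m)^{-2}$ at the unitarity bound. This behaviour is not universal: the Fermi surface of a sufficiently heavy fermion ends at finite momentum, as a Fermi liquid.

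Landau quantization alters the conclusions. All crossings occur below $B=q/2$. For light fermions at $\beta=0$, a field-driven non-Fermi liquid requires the tuning (24). At strong field, for $|m|<1/2$, the system consists of a gapless zeroth level together with higher levels whose pseudogaps deepen as the field grows.

Our analysis has three limitations. We have not determined how the Fermi surface ends for $0<m<m_0$, and our $m_0$ is not explicit. Results 3a and 3b concern the outer Fermi surface only. Finally, as in [16], we work in the probe limit and diagnose an insulator from the single-particle spectrum. The fermionic contribution to the conductivity would require a one-loop calculation, for which (11) and (12) provide the low-energy spectral functions.

## References

1. H. Liu, J. McGreevy and D. Vegh, *Non-Fermi liquids from holography*, Phys. Rev. D 83 (2011) 065029.
2. M. Čubrović, J. Zaanen and K. Schalm, *String theory, quantum phase transitions and the emergent Fermi liquid*, Science 325 (2009) 439.
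3. T. Faulkner, H. Liu, J. McGreevy and D. Vegh, *Emergent quantum criticality, Fermi surfaces, and AdS₂*, arXiv:0907.2694.
4. P. Basu, J. He, A. Mukherjee and H.-H. Shieh, *Holographic non-Fermi liquid in a background magnetic field*, arXiv:0908.1436.
5. F. Denef, S. A. Hartnoll and S. Sachdev, *Quantum oscillations and black hole ringing*, arXiv:0908.1788.
6. T. Albash and C. V. Johnson, *Landau levels, magnetic fields and holographic Fermi liquids*, arXiv:1001.3700.
7. E. Gubankova, J. Brill, M. Čubrović, K. Schalm, P. Schijven and J. Zaanen, *Holographic fermions in external magnetic fields*, arXiv:1011.4051.
8. C. P. Herzog and J. Ren, *The spin of holographic electrons at nonzero density and temperature*, arXiv:1204.0518.
9. Y. Seo, S.-J. Sin and Y. Zhou, *Thermal mass and plasmino for strongly interacting fermions*, arXiv:1305.1446.
10. S. S. Gubser and F. D. Rocha, *Peculiar properties of a charged dilatonic black hole in AdS₅*, Phys. Rev. D 81 (2010) 046001.
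11. S. S. Gubser and J. Ren, *Analytic fermionic Green's functions from holography*, arXiv:1204.6315.
12. J. Ren, *Analytic critical points of charged Rényi entropies from hyperbolic black holes*, arXiv:2012.12892, Appendix A.
13. J.-P. Wu, *Some properties of the holographic fermions in an extremal charged dilatonic black hole*, arXiv:1108.6134.
14. H.-S. Jeong, K.-Y. Kim, Y. Seo, S.-J. Sin and S.-Y. Wu, *Holographic spectral functions with momentum relaxation*, arXiv:1910.11034.
15. C.-E Liu and D. Hou, *Fermionic spectral functions in a two-current Gubser-Rocha model with axion momentum relaxation*, arXiv:2610.11323.
16. C.-Y. Lu, X.-H. Ge and S.-J. Sin, *Holographic fermions in the dyonic Gubser-Rocha black hole*, arXiv:2412.20160.
17. X.-H. Ge and Z. Xu, *Thermo-electric transport of dyonic Gubser-Rocha black holes*, arXiv:2310.12067.
18. M. Klaus and J. K. Shaw, *Purely imaginary eigenvalues of Zakharov-Shabat systems*, Phys. Rev. E 65 (2002) 036607; *On the eigenvalues of Zakharov-Shabat systems*, SIAM J. Math. Anal. 34 (2003) 759.
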